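\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{Boundedness and finite-time blow-up in a logistic chemotaxis model with singular sensitivity and signal absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study
\[
\begin{cases}u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)+\kappa u-\mu u^2\\ v_t=\Delta v-uv\end{cases}
\]
with Neumann conditions in a smooth bounded domain $\Omega\subset\R^n$. For every $\chi>0$, all classical solutions are global and bounded if $\mu$ exceeds a number depending only on $n$ and $\chi$. For $n=2$ every $\mu>0$ suffices. In high dimensions a condition on $\mu$ is necessary: if $n\ge6$, or if $n=5$ and $\chi<\frac87$, then for all small $\mu>0$ some smooth solutions blow up in finite time. For fixed $\mu$, the range of $\chi$ in which all solutions are global ends at the order $n^{-1/2}$.
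\end{abstract}

\section{Introduction}

Cells that respond to the logarithm of a substance which they also consume create the low concentrations at which their response is strongest. Keller and Segel \cite{KS} used this mechanism to describe travelling bands of bacteria. With a growth term added, their model reads
\begin{equation}\label{sys}
\begin{aligned}
u_t&=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big)+f(u),& v_t&=\Delta v-uv,\\
\partial_\nu u&=\partial_\nu v=0,& (u,v)(\cdot,0)&=(u_0,v_0).
\end{aligned}
\end{equation}

For $f\equiv0$ and large data, Winkler constructed generalized solutions in the plane \cite{W16} and renormalized radial solutions in higher dimensions \cite{W18}. If the factor $\frac1v$ is removed, classical solutions are now known to be global in every dimension \cite{SWY}; see \cite{AKL} for planar systems with regular sensitivities and a fluid. Singularities have been found in variants of the model that lack diffusion \cite{RZ,Na}. For related diffusive models, Jin obtained backward self-similar solutions, including higher-dimensional ones that have infinite mass and blow up everywhere, as well as collapsing solutions; these results are reviewed in \cite{AKL,Jin}.

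For $f(u)=\kappa u-\mu u^\alpha$, Zhao and Zheng \cite{ZZ} proved global existence in \eqref{sys} if $\alpha>1+\frac n2$. The quadratic case was treated by E.~Lankeit and J.~Lankeit \cite{LL}, who obtained global classical solutions if
\begin{equation}\label{old}
\chi<\sqrt{2/n}\qquad\text{and}\qquad\mu>\tfrac{n-2}{n},
\end{equation}
and boundedness if $n=1$. Without \eqref{old} they found generalized solutions \cite{LL2}. Global solvability in the plane, and boundedness and stabilization there for large $\mu$, are the subject of \cite{Wang,PWY}.

For $n\ge3$ these works leave three questions. Can large $\chi$ be admitted? Are the solutions bounded? And is any condition on $\chi$ and $\mu$ needed at all? We answer the first two in all dimensions and the third for $n\ge5$.

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary, not necessarily convex. As in \cite{LL} we assume
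\begin{equation}\label{init}
u_0\in C^0(\overline\Omega),\quad v_0\in W^{1,\infty}(\Omega),\quad u_0\ge0,\ v_0>0\text{ in }\overline\Omega,
\end{equation}
and, with some $\kappa\ge0$ and $\mu>0$,
\begin{equation}\label{f}
f\in C^1(\R),\quad f(0)=0,\quad f(u)\le\kappa u-\mu u^2\ \text{ for }u\ge0.
\end{equation}

\begin{theorem}\label{thm:bd}
For $n\ge2$ and $\eps\in(0,1)$ there is $C(n,\eps)>0$ with the following property. Let $\chi>0$, let \eqref{init} and \eqref{f} hold, and assume one of the following:
\begin{enumerate}[(i)]
\item $n=2$;
\item $\mu>C(n,\eps)\,(\chi+\chi^{1+\eps})$;
\item $\chi<\sqrt{2/n}$ and $\mu>\frac{n-2}{2n}\big(1-\sqrt{1-n\chi^2/2}\big)$.
\end{enumerate}
Then \eqref{sys} has a global classical solution, and
\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty .
\]
\end{theorem}

Case (ii) removes the restriction on $\chi$, and its threshold is independent of $\Omega$, $\kappa$ and the data. Case (iii) contains \eqref{old}. In (i) and (iii) the contribution is boundedness; global existence under (iii) can already be read off from \cite[Lemmata 5.2 and 5.4]{LL}.

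In view of \cite{SWY} and of case (i), one might expect global existence for all $\chi,\mu>0$ in every dimension. Our second result shows that this is false.

\begin{theorem}\label{thm:bu}
Let $n\ge6$ and $\chi>0$, or let $n=5$ and $0<\chi<\frac87$. There is $\mu_1(n,\chi)>0$ such that the following holds for $f(u)=\kappa u-\mu u^2$ with $\kappa\ge0$ and $0<\mu<\mu_1$. For every $\Omega$, every $x_0\in\Omega$ and all sufficiently small $T>0$, there are $u_0,v_0\in C^\infty(\overline\Omega)$ satisfying \eqref{init} for which the classical solution of \eqref{sys} exists on $[0,T)$ and
\[
\lim_{t\nearrow T}\,(T-t)\,u(x_0,t)\in(0,\infty).
\]
Moreover, there is an absolute constant $c_*>0$ such that one can take $\mu_1=c_*\chi\sqrt n$ whenever $n\ge7$ and $\chi\sqrt n\ge1$.
\end{theorem}

\begin{remark}
Together, the theorems determine three thresholds.
\begin{enumerate}[(a)]
\item Fix $\mu>0$ and let $n\ge7$. All solutions are bounded if $\chi\sqrt n<\min\{\sqrt2,2\sqrt\mu\}$, and some blow up if $\chi\sqrt n>\max\{1,\mu/c_*\}$. The order $n^{-1/2}$ in \eqref{old} is therefore optimal.
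\item For fixed $n\ge7$, the damping needed to exclude blow-up is $\mu=\chi^{1+o(1)}$ as $\chi\to\infty$.
\item If $f(u)=\kappa u-\mu u^\alpha$ for $u\ge0$ with $\alpha>2$, then \eqref{f} holds with an arbitrarily large quadratic coefficient, so all solutions are bounded. This replaces the condition $\alpha>1+\frac n2$ of \cite{ZZ} by $\alpha>2$. For $n\ge5$ the statement fails at $\alpha=2$.
\end{enumerate}
We do not determine the exact critical value of $\mu$. The case of small $\mu$ remains open for $n\in\{3,4\}$, and for $n=5$ with $\chi\ge\frac87$.
\end{remark}

Section \ref{sec:loc} recalls the local theory. In Section \ref{sec:w} we show that a bound for $u$ yields a one-sided estimate for $\nabla\log v$, with no lower bound for $v$ required. This is a perturbed form of the semiconvexity of logarithms of positive caloric functions \cite{LY,Ham}. In Section \ref{sec:bd} we deduce Theorem \ref{thm:bd} by testing with a Gaussian that travels with the cells. (Rescaling at record values of $u$ and adjoint tests also occur, in another form, in \cite{AKL}.) In Section \ref{sec:prof} we construct a backward self-similar solution by two-parameter shooting based on Wa\.zewski's principle \cite{Waz}. Section \ref{sec:bu} transfers it to $\Omega$ by inner--outer gluing in the spirit of \cite{CPM}, using a linear lemma proved in the appendix. Auxiliary symbols are local to the section or proof in which they are introduced.

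\section{Local existence and basic properties}\label{sec:loc}

We take the following from \cite[Theorem 2.2, Section 3 and Lemma 5.1]{LL}.

\begin{lemma}\label{loc}
Under \eqref{init} and \eqref{f}, problem \eqref{sys} has a unique maximal classical solution on some interval $[0,\Tmax)$, with $u\ge0$ and $v>0$. The norms $\|v(\cdot,t)\|_{L^q(\Omega)}$, $q\ge1$, are nonincreasing, and there is $B>0$ such that
\[
\io u(\cdot,t)\le B,\qquad\int_{(t-1)_+}^t\io u^2\le B\qquad\text{for all }t<\Tmax.
\]
If $u$ is bounded on $\Omega\times(0,\Tmax)$, then $\Tmax=\infty$ and $v$ is bounded in $W^{1,\infty}(\Omega)$.
\end{lemma}

As in \cite{LL,W16} we pass to $w:=-\log v$. Then, with Neumann conditions,
\begin{equation}\label{sysw}
u_t=\Delta u+\chi\nabla\cdot(u\nabla w)+f(u),\qquad w_t=\Delta w-|\nabla w|^2+u .
\end{equation}

\section{One-sided estimates in the non-singular system}\label{sec:w}

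We begin with a rough modulus of continuity, obtained by doubling the variables (cf.\ \cite{CIL}). It will allow us to neglect the curvature of $\partial\Omega$.

\begin{lemma}\label{hoelder}
There is $C=C(\Omega,v_0)$ such that if $m\ge1$, $t_0<\Tmax$ and $u\le m$ on $\Omega\times[0,t_0]$, then
\[
|w(x,t)-w(y,t)|\le C\sqrt m\,|x-y|^{2/3}\qquad\text{for }x,y\in\overline\Omega,\ t\le t_0 .
\]
\end{lemma}

\begin{proof}
Let $s=m^{-1/2}$. For $t\ge s$, comparison gives
\[
e^{-ms}e^{s\Delta}v(\cdot,t-s)\le v(\cdot,t)\le e^{s\Delta}v(\cdot,t-s).
\]
By the two-sided Gaussian bounds \cite{GS}, the Neumann heat kernel at time $s\le1$ lies between $e^{-C/s}$ and $e^{C/s}$. Hence $\osc_\Omega w(\cdot,t)\le c_1\sqrt m$. For $t\le s$ this follows from $e^{-mt}\min v_0\le v\le\max v_0$. Let $\bar w(t)$ be the spatial mean of $w$ and put $\tilde w=w-\bar w+c_1\sqrt m$. Then $0\le\tilde w\le2c_1\sqrt m$ and $\bar w'\le m$.

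Choose $c_2$ with $(x-y)\cdot\nu(x)\ge-c_2|x-y|^2$ for $x\in\partial\Omega$, $y\in\overline\Omega$, and a smooth $\eta\ge0$ with $\partial_\nu\eta>2c_2$. For $\delta\in(0,1]$, $\Lambda\ge1$ and $r=|x-y|$ set
\[
\phi(x,y)=\Lambda\sqrt m\,\big(\delta^{-1/2}r+\delta^{-2}r^2\big)e^{\eta(x)+\eta(y)} .
\]
Suppose that $\tilde w(x,t)-(1+\delta)\tilde w(y,t)-\phi(x,y)$ has a positive maximum over $\overline\Omega^2\times[0,t_0]$. At that point $r>0$ and $\phi\le2c_1\sqrt m$, so $r\le\delta\sqrt{2c_1/\Lambda}$. Also $t>0$ if $\Lambda$ exceeds the Lipschitz constant of $\log v_0$. Neither $x$ nor $y$ lies on $\partial\Omega$, because the corresponding normal derivative of $\phi$ would be positive. With $e=\frac{x-y}r$ we thus have, for some $L\ge\Lambda\sqrt{m/\delta}$,
\[
\nabla w(x,t)=L\,(e+O(r)),\qquad(1+\delta)\nabla w(y,t)=L\,(e+O(r)).
\]
Moving $x$ and $y$ in the same direction shows $\Delta w(x,t)-(1+\delta)\Delta w(y,t)\le C\phi$. The time derivative at the maximum is nonnegative, so \eqref{sysw} gives
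\[
0\le C\sqrt m+2m-L^2\Big(\frac{\delta}{1+\delta}-Cr\Big).
\]
This is false for a large $\Lambda$ independent of $m$ and $\delta$. Hence $w(x,t)-w(y,t)\le2c_1\delta\sqrt m+\phi(x,y)$ everywhere, and we take $\delta=\min\{1,r^{2/3}\}$.
\end{proof}

After rescaling we will work on large balls $B_D=B_D(0)\subset\R^n$ with operators
\begin{equation}\label{L}
\mathcal L=J^{-1}\nabla\cdot(JA\nabla),\qquad A=A^T,\quad A(0)=I,\quad J(0)=1,\quad|\nabla A|+|\nabla J|\le D^{-3}.
\end{equation}
The constant in the next lemma does not depend on the size of $\nabla w$.

\begin{lemma}\label{onesided}
Let $\theta\in(0,1)$ and $K_1>0$. Let $\mathcal L$ be as in \eqref{L}, and let $v=e^{-w}$ solve $v_t=\mathcal Lv-uv$ in $\overline{B_D}\times[0,1]$. Assume $0\le u\le1$ and $\osc_{B_D}w(\cdot,t)\le K_1D^{16/9}$ for all $t$. Then at $t=1$, for $x,x'\in B_{D/4}$ and $r=|x-x'|$,
\begin{equation}\label{os}
(\nabla w(x)-\nabla w(x'))\cdot(x-x')\le C(n,\theta)(r^{1+\theta}+r^2)+o(1)\,r,\qquad|\nabla w(x)|=o(D).
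\end{equation}
The $o$-terms refer to $D\to\infty$ and depend only on $n,\theta,K_1$.
\end{lemma}

\begin{proof}
Extend $A$, $J$, $u$ to $\R^n$ by composing with the projection onto $\overline{B_D}$. Then $\mathcal L=\nabla\cdot A\nabla+b\cdot\nabla$ with $|A-I|\le D^{-2}$ and $|b|\le CD^{-3}$. Let $G_y(x,t)$ be the fundamental solution of $\partial_t-\mathcal L+u$ with pole $(y,0)$. For $x,y\in B_D$ put $\xi=\frac{x-y}2$ and
\[
\tilde G(z,t)=e^{\xi\cdot z+|\xi|^2t}\,G_y(y+z+2\xi t,t).
\]
This is the fundamental solution with pole $(0,0)$ of
\[
\tilde G_t=\nabla\cdot A\nabla\tilde G+\big[2(I-A)\xi+b\big]\cdot\nabla\tilde G+\big[\xi\cdot(A-I)\xi-(\operatorname{div}A+b)\cdot\xi-u\big]\tilde G,
\]
with coefficients evaluated at $y+z+2\xi t$. Since $|\xi|\le D$, all coefficients, and the Lipschitz constant of the leading one, are bounded in terms of $n$.

By Aronson's theorem \cite{Ar}, $\tilde G$ lies between two Gaussians whose constants depend only on $n$. Interior $W^{2,1}_q$ estimates \cite[Ch.~VII]{Lieb} then bound $\log\tilde G(\cdot,1)$ in $C^{1,\theta}(B_1)$. At $t=1$ we conclude that $|\nabla\log G_y(x)|\le CD$ and
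\begin{equation}\label{kernel}
\log G_y(x')-\log G_y(x)\ge\nabla\log G_y(x)\cdot(x'-x)-Cr^{1+\theta}\qquad\text{for }r\le1.
\end{equation}

Let $v^\sharp=\int_{B_D}G_y\,v(y,0)\,dy$. Jensen's inequality for the probability measure $G_y(x,1)v(y,0)\,dy/v^\sharp(x,1)$ shows that \eqref{kernel} also holds for $v^\sharp$. We add the inequality with $x$ and $x'$ exchanged, and subdivide the segment if $r>1$. This gives the first estimate in \eqref{os} for $-\log v^\sharp$ on $B_D$.

It remains to compare $v$ and $v^\sharp$. Let $S=\sup_{B_D\times[0,1]}v$. The difference $v-v^\sharp$ solves the equation in $B_D$, vanishes initially, and is bounded by $S$ in modulus. For large $D$,
\[
S\exp\Big(\tfrac D{16}\big(\sqrt{1+|x|^2}-D\big)+\tfrac{D^2}{128}t\Big)
\]
is a supersolution, so $|v-v^\sharp|\le Se^{-D^2/200}$ on $B_{3D/4}\times[0,1]$. Up to a constant, the same bound holds for $\nabla(v-v^\sharp)(\cdot,1)$ on $B_{D/2}$.

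The subsolution $e^{-C(t-s)}(1-|x|^2)^2$ on $B_1$ gives $v(0,1)\ge c\min_{B_1}v(\cdot,s)$ for $s\in[0,1]$. With the oscillation bound this yields $S\le e^{o(D^2)}\min_{B_D}v(\cdot,1)$. Hence $\nabla\log v-\nabla\log v^\sharp=o(1)$ on $B_{D/2}$ at $t=1$, and the first estimate in \eqref{os} holds on $B_{D/2}$.

Finally, integrate that estimate from $x\in B_{D/4}$ along a segment of length $l=D^{8/9}$ in the direction $-\nabla w(x)$. This gives $l\,|\nabla w(x)|\le K_1D^{16/9}+Cl^2$, so $|\nabla w(x)|=O(D^{8/9})$.
\end{proof}

\section{Global existence and boundedness}\label{sec:bd}

Fix $\theta\in(0,1)$ and put
\[
\tau=\min\big\{\chi^{-1},\chi^{-2/(1+\theta)}\big\},\qquad I(t_0,m)=\Big(t_0-\frac\tau m,\ t_0-\frac\tau{2m}\Big).
\]
All three cases of Theorem \ref{thm:bd} rest on the following estimate.

\begin{lemma}\label{key}
Let $p\ge1$. There are $C_0=C_0(n,\theta)$ and $C_1=C_1(n,\theta,\chi,p)$ such that for all $K\ge1$ and $\eta>0$ one can find $m_0$ with the following property. If $m\ge m_0$, $\frac{\tau+1}m<t_0<\Tmax$,
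\[
u\le Km\ \text{ for }t\in[0,t_0]\qquad\text{and}\qquad u\le m\ \text{ for }t\in\big[t_0-\tfrac{\tau+1}m,t_0\big],
\]
then
\[
\frac{\|u(\cdot,t_0)\|_{L^\infty(\Omega)}}m\le\eta+\min\bigg\{\frac{C_0}{\mu\tau},\ C_1\Big(m^{\frac n2+1-p}\int_{I(t_0,m)}\io u^p\Big)^{1/p}\bigg\}.
\]
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $m\to\infty$ and is uniform in $x_0\in\overline\Omega$ and $t_0$. The constants $c,C$ depend only on $n$ and $\theta$.

\emph{Rescaling.} If $x_0$ is close to $\partial\Omega$, we use boundary normal coordinates and reflect $u$ and $v$ evenly. The metric has no mixed normal entries, so its reflection is Lipschitz. By the Neumann conditions the equations hold across the boundary. An affine change of variables moves $x_0$ to $0$ and makes the metric Euclidean there. If $x_0$ is far from $\partial\Omega$, we only translate. The radius of these charts and their Lipschitz constants depend only on $\Omega$, and each point of $\Omega$ is covered at most twice.

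Now replace $(u,w)$ by $(u/m,w)(x/\sqrt m,\,t_0+t/m)$ and let $D=m^{3/20}$. Since $m^{-1/2}=D^{-10/3}$, for large $m$ we obtain \eqref{L} and, on $B_D\times[-\tau-1,0]$,
\[
u_t\le J^{-1}\nabla\cdot\big(JA(\nabla u+\chi u\nabla w)\big)+\tfrac\kappa mu-\mu u^2,\qquad v_t=\mathcal Lv-uv,\qquad0\le u\le1 .
\]
By Lemma \ref{hoelder}, $\osc_{B_D}w(\cdot,t)$ is at most a fixed multiple of $\sqrt m\,(D/\sqrt m)^{2/3}=D^{16/9}$. Hence \eqref{os} holds for all $t\in[-\tau,0]$.

\emph{A travelling Gaussian.} Fix $t_1\in[-D^{-2},0]$ and let $y$ solve $y'=-\chi\nabla w(y,t)$ with $y(t_1)=0$. By \eqref{os}, $y$ exists on $[-\tau,t_1]$ and $|y|=o(D)$. With $B_1,B_2>0$ to be chosen, put
\[
s=t_1-t+D^{-2},\quad\sigma=\sqrt{s/\tau},\quad\rho=e^{-B_1\sigma}\frac{|x-y(t)|^2}s,\quad\Gamma=s^{-n/2}e^{B_2\sigma-\rho/4}.
\]
For large $m$ we have $\sigma\le\sqrt2$. A direct computation gives
\[
\frac{\Gamma_t+y'\cdot\nabla\Gamma+\Delta\Gamma}{\Gamma}=\frac{(1-e^{-B_1\sigma})(2n-\rho)}{4s}-\frac\sigma{2s}\Big(B_2+\frac{B_1\rho}4\Big)\le-\frac\sigma{2s}\Big(B_2-nB_1+\frac{B_1\rho}4\Big).
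\]
The definition of $\tau$ ensures $\chi(s^{(1+\theta)/2}+s)\le C\sigma$. Thus \eqref{os} yields, in $B_{D/4}$,
\[
-\chi\big(\nabla w(x,t)-\nabla w(y,t)\big)\cdot\nabla\Gamma\le C\,\frac\sigma s(1+\rho)\Gamma .
\]
Since $|A-I|\le D^{-2}$ and $s\ge D^{-2}$, we also have
\[
|(\mathcal L-\Delta)\Gamma|+\chi|(A-I)\nabla w\cdot\nabla\Gamma|\le o(1)\,s^{-1/2}(1+\rho)\Gamma .
\]
We can therefore fix $B_1$ and then $B_2$, depending only on $n$ and $\theta$, so that for large $m$
\[
\Gamma_t+\mathcal L\Gamma-\chi A\nabla w\cdot\nabla\Gamma\le0\qquad\text{in }B_{D/4}\times[-\tau,t_1].
\]

\emph{Testing.} Let $\zeta$ be a standard cut-off between $B_{D/8}$ and $B_{D/4}$, and let $Y(t)=\int u\,\zeta\,\Gamma J\,dx$. On the support of $\nabla\zeta$, both $\Gamma$ and $\nabla\Gamma$ are exponentially small in $D^2$. Moreover $\int\Gamma\,dx\le C$. By the Cauchy--Schwarz inequality,
\[
Y'\le o(1)-c\mu Y^2\qquad\text{on }[-\tau,t_1].
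\]
This has two consequences. First, $Y(t_1)\le\frac C{\mu\tau}+o(1)$. Second, $Y(t_1)\le Y(t)+o(1)$ for $t\in(-\tau,-\frac\tau2)$. For such $t$, H\"older's inequality bounds $Y(t)$ by $C(n,\theta,\tau,p)\|u(\cdot,t)\|_{L^p(B_D)}$, and we average over $t$.

Finally, $Y(t_1)\ge cD^n\int_{B_{1/D}}u(\cdot,t_1)$. Because $\chi|\nabla w|\le D$, the local maximum estimate for subsolutions \cite[Ch.~VI]{Lieb} applies at scale $1/D$ with a constant depending only on $n$:
\[
u(0,0)\le CD^{n+2}\int_{-D^{-2}}^0\int_{B_{1/D}}u .
\]
Inserting the two bounds for $Y(t_1)$ and undoing the scaling proves the lemma.
\end{proof}

For case (iii) we make the estimate for $\io u^pv^{-r}$ from \cite{LL}, which builds on \cite{W11}, uniform in time by normalizing $v$.

\begin{lemma}\label{Lp}
Under condition (iii) there is $p_1>\frac n2$ with $\sup_{t<\Tmax}\io u^{p_1}<\infty$.
\end{lemma}

\begin{proof}
Let $r_\pm=\frac{p-1}2\big(1\pm\sqrt{1-p\chi^2}\big)$. By (iii) we can choose $p\in(\frac n2,\chi^{-2})$ and $r\in(r_-,\min\{r_+,\mu p\})$. For such exponents, the proof of \cite[Lemma 5.4]{LL} gives
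\[
\frac d{dt}\io u^pv^{-r}\le p\kappa\io u^pv^{-r}-(\mu p-r)\io u^{p+1}v^{-r}.
\]
In addition,
\[
\frac d{dt}\io v^{-r}=-\frac{4(r+1)}r\io|\nabla v^{-r/2}|^2+r\io uv^{-r}.
\]
Fix $p_1\in(\frac n2,p)$ and $q=\max\{2,\frac{rp_1}{p-p_1}\}$. Put $V=v/\|v\|_{L^q(\Omega)}$, $z=V^{-r/2}$ and $Y=\io(u^p+1)V^{-r}$. Since $\|v\|_{L^q(\Omega)}$ is nonincreasing, Young's inequality gives
\begin{equation}\label{Yineq}
Y'+Y+c\io|\nabla z|^2\le C\io z^2 .
\end{equation}

Next, $E=-\io\log V$ satisfies
\[
E'\le B-\io|\nabla w|^2-c\io|\nabla V^{q/2}|^2 .
\]
At times when $E'\ge0$, the function $V^{q/2}$ has $L^2$ norm $1$ and is bounded in $W^{1,2}(\Omega)$, hence in some $L^{2+\delta}(\Omega)$. Then $V\ge c$ on a set of measure at least $c$, and Poincar\'e's inequality for $\log V$ gives $E\le C$. So $E$ is bounded above at all times.

As $\io V^q=1$, it follows that $\io|\log z|\le C$, whence $|\{z>L\}|\le C/\log L$ for $L>1$. By Sobolev's inequality, $\io z^2\le\delta\io|\nabla z|^2+C_\delta$ for every $\delta>0$. Now \eqref{Yineq} shows that $Y$ is bounded. H\"older's inequality gives $\io u^{p_1}\le Y^{p_1/p}\big(\io V^{rp_1/(p-p_1)}\big)^{1-p_1/p}\le C$.
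\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
Choose $\theta$ with $\frac2{1+\theta}=1+\eps$ and let $C(n,\eps)=2C_0$. By Lemma \ref{loc} it suffices to bound $u$. Suppose that $u$ is unbounded, and let $t(m)$ be the first time at which $\|u\|_{L^\infty(\Omega)}=m$. For large $m$ these times are bounded away from $0$.

In case (ii) we have $\frac{C_0}{\mu\tau}<\frac12$. Lemma \ref{key} with $t_0=t(m)$, $K=1$ and $\eta=\frac12$ gives a contradiction. In case (iii), the same choice with $p=p_1$ gives $\frac12\le Cm^{\frac n{2p_1}-1}$, which fails for large $m$.

In case (i) take $p=2$, so that the power of $m$ in Lemma \ref{key} vanishes. Fix an integer $N>4C_1^2B$ and let $K=2^N$. For large $m$, the interval $((t(Km)-1)_+,t(Km))$ contains at least $cm$ disjoint intervals of length $2(\tau+1)/m$. On one of them $\iint u^2\le B/(cm)$. We apply Lemma \ref{key} at level $Km$ with $\eta=\frac1{2K}$. If $m$ is large, this shows $u\le m$ on the second half of that interval.

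For $l=1,\dots,N$ let $t_l\le t(Km)$ be the first later time at which $\|u\|_{L^\infty(\Omega)}=2^lm$. Lemma \ref{key} at level $2^lm$ with $\eta=\frac12$ yields
\[
\int_{I(t_l,2^lm)}\io u^2\ge\frac1{4C_1^2}.
\]
These $N$ intervals are disjoint, because $t_l$ increases while the level doubles. They lie in an interval of length $1$, so $N\le4C_1^2B$, a contradiction.
\end{proof}

\section{A self-similar solution}\label{sec:prof}

Let $n\ge5$. We seek a solution of \eqref{sysw} with $f(u)=-\mu u^2$ on $\R^n\times(-\infty,0)$ of the form
\begin{equation}\label{ss}
u_*=\frac1{|t|}U(r),\qquad w_*=-a\log|t|+W(r),\qquad r=\frac{|x|}{\sqrt{|t|}} .
\end{equation}
With $Q=W'$ and $H=Q^2+\frac r2Q$, the equations become
\begin{align}
U''+\Big(\frac{n-1}r-\frac r2+\chi Q\Big)U'&=U\big[1+(\mu+\chi)U-\chi(H+a)\big],\label{U}\\
Q'+\frac{n-1}rQ&=H+a-U.\label{Q}
\end{align}
We impose $U(0)=b$ and $U'(0)=Q(0)=0$. The usual integral formulation gives a unique local solution, which depends continuously on $(a,b)$.

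We call a solution with $a\ge0$ a \emph{profile} if it exists on $[0,\infty)$, $U$ is positive and bounded, and $Q=O(1/r)$ as $r\to\infty$. Shooting in $(a,b)$ leads to the following alternative.

\begin{lemma}\label{shoot}
Let $\chi,\mu>0$ and $\rho\in(0,\frac16]$. If there is no profile, then there is a solution on some $[0,R]$, with $a\ge0$ and $R>r_0:=\sqrt{2n}$, such that
\[
U>0,\qquad(r-r_0)_+Q\ge-2\rho,\qquad a+\max_{[0,r_0]}U=\rho,\qquad U(R)\ge1/\mu .
\]
\end{lemma}

\begin{proof}
Since $\mu>0$, we can choose $H_*>1$ so large that $U_*:=\frac\chi{\chi+\mu}(H_*+1)$ satisfies $U_*\ge\max\{1,\frac1\mu\}$ and $H_*-U_*>(n-1)\sqrt{H_*}$. For $a\in[0,\rho]$ and $b\in(0,\rho]$ we follow the solution as long as
\begin{equation}\label{box}
0<U<U_*,\qquad H<H_*,\qquad(r-r_0)_+Q>-2\rho .
\end{equation}
It cannot cease to exist while \eqref{box} holds, and it is a profile if \eqref{box} holds forever. So there is a first radius $R=R(a,b)<\infty$ at which \eqref{box} fails.

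\emph{Step 1: every exit is transversal.} There are five cases at $r=R$.
\begin{itemize}
\item If $U=0$, then $U'<0$ by uniqueness for \eqref{U}.
\item If $U=U_*$, then $U'>0$. Otherwise $U'=0$, and \eqref{U} gives $U''>0$, which is impossible at a first contact.
\item If $H=H_*$ and $Q<0$, then $Q<-\frac r2$ and $Q'>0$. Hence $H'=(2Q+\frac r2)Q'+\frac Q2<0$, so this case does not occur.
\item If $H=H_*$ and $Q>0$, then $R>1$, because comparison in \eqref{Q} gives $Q\le\frac r2$ for $r\le1$. Hence $Q'\ge H_*-U_*-(n-1)\sqrt{H_*}>0$ and $H'>0$.
\item If $d:=r-r_0>0$ and $dQ=-2\rho$, then $\frac r2-\frac{n-1}r>\frac d2$ gives
\[
(dQ)'=\frac{4\rho^2-2\rho}d-2\rho\Big(\frac r2-\frac{n-1}r\Big)+d(a-U)<0 .
\]
\end{itemize}
Therefore $R$ is continuous. Put $q=H/H_*$ if $Q\ge0$ and $q=(r-r_0)_+Q/(2\rho)$ if $Q\le0$. Then $E(a,b)=(U/U_*,q)|_{r=R}$ is a continuous map into the boundary of $[0,1]\times[-1,1]$.

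We write $(a,b)=(p(1-t),pt)$ with $p\in[p_0,\rho]$ and $t\in[t_0,1]$. The small numbers $p_0$ and $t_0$ are chosen below, in this order.

\emph{Step 2: if $t=1$, then $q(R)\le0$.} Here $a=0$, and \eqref{Q} is equivalent to
\begin{equation}\label{sign}
\big(r^{n-1}e^{-r^2/4-W}Q\big)'=r^{n-1}e^{-r^2/4-W}(a-U).
\end{equation}

\emph{Step 3: if $p=p_0$, then $E\ne(0,0)$.} Fix $r_1\ge r_0$ with $\frac{2(n-1)}{r_1^2}\le\frac\mu{\mu+\chi}$. For small $p_0$ we have $\chi(H+a)<1$ and $a+U<\rho$ on $[0,r_1]$. In particular $\chi a<1$.

Suppose $E=(0,0)$, and let $\bar U,\bar H$ be the maxima of $U,H$ on $[0,R]$. At a maximum point of $U$, \eqref{U} gives
\begin{equation}\label{maxU}
1+(\mu+\chi)\bar U\le\chi(\bar H+a).
\end{equation}
Thus $\bar H>0$, and $\bar H$ is attained at some $r>r_1$. It follows that $R>r_0$, so $Q(R)=0$ and $r<R$. At this point $(2Q+\frac r2)Q'=-\frac Q2$, and $Q$ has the sign of $2Q+\frac r2$ because $H>0$. Hence $Q'<0$, and \eqref{Q} yields
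\[
\bar H-\bar U\le\frac{n-1}rQ\le\frac{2(n-1)}{r^2}\bar H\le\frac\mu{\mu+\chi}\bar H .
\]
With \eqref{maxU} this gives $1\le\chi a$, a contradiction.

\emph{Step 4: if $t=t_0$, then $q(R)>0$ and $U(R)<U_*$.} For $b=0$ and $a\in[p_0,\rho]$ we have $U\equiv0$, $Q>0$, and $Q'\ge Q^2+a$ beyond $r_0$. So $H$ crosses $H_*$ at a finite radius. By continuity and compactness, $U<a$ on $[0,R]$ if $t_0$ is small. Now use \eqref{sign}.

\emph{Step 5: conclusion.} Identify the boundary of $[0,1]\times[-1,1]$ with $\R/\mathbb Z$ so that $(1,1)$ corresponds to $0$, $(0,0)$ to $\frac12$, and the open arc between them through $(0,1)$ to $(-\frac12,0)$. By Step 4, $E$ has a continuous real lift $\tilde E$ with values in $(-\frac12,0)$ on $\{t=t_0\}$. Step 3 gives $|\tilde E|<\frac12$ on $\{p=p_0\}$. Step 2 then gives $\tilde E\in(0,\frac12]$ on $\{t=1\}$.

The continuous function $a+\max_{[0,\min\{r_0,R\}]}U-\rho$ is negative for $p=p_0$ and nonnegative for $p=\rho$. By the Poincar\'e--Miranda theorem it has a common zero with $\tilde E$. There $U(R)=U_*>\rho$, so $R>r_0$, and the lemma follows.
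\end{proof}

To exclude such solutions for small $\mu$, we use variables that remain meaningful as $n\to\infty$. Let
\begin{gather*}
\alpha=\frac1{\sqrt n},\quad\gamma=\frac1{\chi\sqrt n},\quad\beta=\frac{2n}{n-2}\,\gamma\mu,\quad z=\frac{r^2-2n}{2\sqrt n},\quad\ell=2+2\alpha z=\frac{r^2}n,\\
\hat a=\frac a\gamma,\quad\hat U=\frac U\gamma,\quad\vartheta=\frac{n\chi Q}r,\quad M=-\frac{2n}{(n-2)\gamma r}\Big(U'+\chi UQ-\frac r2U\Big).
\end{gather*}
Equation \eqref{U} says $rM_r+nM=n\hat U-\beta\hat U^2$. While $M>0$, define $k$ and $y=1+\alpha k$ by $\hat U=My$. The definition of $M$ then reads
\begin{equation}\label{Uz}
\hat U_z=\tfrac12kM+\alpha M(1-\vartheta y),
\end{equation}
and we arrive at
\begin{equation}\label{S}
\begin{aligned}
\ell M_z&=kM-\alpha\beta M^2y^2,\\
\ell k_z&=k(z-k)+\ell(1-\vartheta y)+\beta My^3,\\
\ell\vartheta_z&=z\vartheta+\gamma\ell\vartheta^2+\hat a-My .
\end{aligned}
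\end{equation}
The relevant parameter set is
\[
\mathcal G=\big\{(\alpha,\gamma)\in[0,5^{-1/2}]\times[0,\infty):\ (1+2\alpha^2)(1-6\alpha^2)+8\alpha\gamma(1-4\alpha^2)>0\big\}.
\]
In terms of $n$ and $\chi$, this inequality is $(n+2)(n-6)\chi+8(n-4)>0$. For $n\ge5$ it is exactly the hypothesis of Theorem \ref{thm:bu}. The next lemma says that, without damping, small data cannot be continued to infinity in this range.

\begin{lemma}\label{liou}
Let $(\alpha,\gamma)\in\mathcal G$ and $\beta=0$. Call a solution of \eqref{S} with $\hat a\in[0,1]$ \emph{admissible} if it exists on $[0,\infty)$ and satisfies $M\ge0$, $y\ge0$ and $z\vartheta\ge-1$. There is $\eps_0>0$ such that no admissible solution satisfies both
\begin{enumerate}[(a)]
\item $\hat a+M(0)+|\vartheta(0)|\le\eps_0$ and $k(0)\in[0,3]$;
\item $M(0)>0$, or $\hat a>0$ and $\vartheta(0)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
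Put $g=zk/\ell$ and $N=M/z$. Let a dot denote $\frac d{ds}=\frac\ell z\frac d{dz}$. Then $y=1+\frac{\alpha\ell}zg$ and
\[
\dot N=\frac\ell{z^2}(g-1)N,\qquad\dot g=1+g-\vartheta y+\frac{2g-\ell g^2}{z^2},\qquad\dot\vartheta=\vartheta+\frac{\gamma\ell}z\vartheta^2+\frac{\hat a}z-Ny .
\]
As $z\to\infty$ we have $\frac\ell{z^2}\to0$, $\frac{\alpha\ell}z\to\omega:=2\alpha^2\le\frac25$ and $\frac{\gamma\ell}z\to\sigma:=2\alpha\gamma$. The equilibria of the limiting equations are
\[
\vartheta=\Theta(g):=\frac{1+g}{1+\omega g},\qquad N=F(g):=\frac{\Theta+\sigma\Theta^2}{1+\omega g}=\frac{(\Theta+\sigma\Theta^2)(1-\omega\Theta)}{1-\omega}.
\]
The derivative of the last expression with respect to $\Theta$ is concave and is positive at $\Theta(-1)=0$. At $\Theta(1)=\frac2{1+\omega}$ it has the sign of $(1+\omega)(1-3\omega)+4\sigma(1-2\omega)$, which is positive on $\mathcal G$. So $F$ is strictly increasing on $[-1,g_2]$ for some $g_2>1$. Fix $g_1\in(1,g_2)$ and $N_*\in(F(g_1),F(g_2))$.

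We show that there is $Z\ge2$ for which the following three claims hold for all admissible solutions and all $z\ge Z$.

\emph{Claim 1: $g>-2$.} If $g\le-2$ and $z\ge2$, then $0\le y\le1$ and $-\vartheta y\le\frac12$. From there on, $\dot g\le-\frac12$ and $k_z\le-k^2/\ell$. Since $k<0$ and $\int^\infty dz/\ell=\infty$, $k$ tends to $-\infty$ at a finite $z$, a contradiction.

\emph{Claim 2: if $N\ge N_*$, then $g>g_1$.} Consider all sequences of admissible solutions and points $z_i\to\infty$ with $\liminf N_i(z_i)\ge N_*$. Let $\underline g$ and $\underline\vartheta$ be the infima of $\liminf g_i(z_i)$ and $\liminf\vartheta_i(z_i)$ over this class. Then $\underline g\ge-2$ and $\underline\vartheta\ge0$. If the claim fails for every $Z$, then $\underline g\le g_1$.

By Claim 1, $\dot N\ge-o(1)N$, so the class is invariant under bounded forward shifts in $s$. Hence, uniformly on a unit $s$-interval after $z_i$, the lower limits of $g_i$, $\vartheta_i$ and $N_i$ are at least $\underline g$, $\underline\vartheta$ and $N_*$.

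Suppose $1+\underline g<\underline\vartheta(1+\omega\underline g)$. Then for some $\delta>0$ and large $i$ we have $\dot g_i\le-\delta$ on that interval whenever $|g_i-\underline g|\le\delta$. Shifting a sequence that almost realizes $\underline g$ produces a lower limit below $\underline g$, which is impossible. Thus $\underline\vartheta\le\Theta(\underline g)$, and in particular $\underline g\ge-1$. The same argument in the equation for $\vartheta$ gives $\underline\vartheta+\sigma\underline\vartheta^2\ge N_*(1+\omega\underline g)$. Together these yield $N_*\le F(\underline g)\le F(g_1)$, a contradiction.

\emph{Claim 3: if $g=g_2$ and $\dot g\le0$, then $N\ge N_*$.} Suppose $N<N_*$ at such a point, and call it $s=0$. There $\vartheta\ge\Theta(g_2)-o(1)$ as $Z\to\infty$. Since $N_*<F(g_2)$, there is $\delta>0$ such that, for large $Z$, $\dot\vartheta\ge\delta$ as long as
\begin{equation}\label{boot}
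\vartheta\ge\Theta(g_2)-\delta,\qquad g\le g_2+\delta,\qquad N\le N_*+\delta .
\end{equation}
Let $G$ solve $\dot G=1+G-(\Theta(g_2)+\delta s)(1+\omega G)$ with $G(0)=g_2$. Then $G\le g_2$, and $\dot G\le-\delta s/10$ while $G\ge-\frac94$. So $G$ reaches $-\frac94$ at a finite time $s_1$.

On $[0,s_1]$, as long as \eqref{boot} holds, we have $\vartheta\ge\Theta(g_2)+\delta s-o(1)$ and $N\le N_*+o(1)$, and Gronwall's lemma gives $g\le G+o(1)$. Hence \eqref{boot} persists up to $s_1$, and $g(s_1)<-2$. This contradicts Claim 1.

\emph{Conclusion.} Enlarge $Z$ so that $Z^2/\ell(Z)>g_2$. If $\hat a=M(0)=\vartheta(0)=0$ and $k(0)\in[0,3]$, comparison gives $z\le k\le z+3$, so $g(Z)>g_2$. By continuous dependence, $g(Z)>g_2$ under (a) if $\eps_0$ is small.

For an admissible solution this forces $g>g_1$ on $[Z,\infty)$. Indeed, if $g$ ever returns to $g_2$, then $N\ge N_*$ at the first such point by Claim 3. From there on, Claim 2 keeps $g>g_1$ and $N$ increasing. In particular $y\ge1$ and
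\[
\dot g\le1+2g-\frac{g^2}{z^2}-\vartheta y\qquad\text{on }[Z,\infty).
\]

Suppose first that $M(0)>0$. Since $zN_z=(g-1)N$, we have $N\nearrow\infty$. For some small $c>0$ and all large $z$ we must have $\vartheta\ge c\sqrt N$. Otherwise $\dot\vartheta\le-1$ from that point on, which contradicts $z\vartheta\ge-1$. Likewise $g\ge\frac c4\sqrt N$, since otherwise $\dot g\le-1$ from that point on. Thus $zN_z\ge\frac c8N^{3/2}$ for large $z$, and $N$ blows up at a finite $z$, a contradiction.

In the remaining case of (b), $M\equiv0$ and $\vartheta>0$ for $z>0$. Then $\vartheta_z\ge\frac z\ell\vartheta$, so $\vartheta$ grows at least exponentially. Hence $\dot g\le1+z^2-\vartheta\to-\infty$, again a contradiction.
\end{proof}

A compactness argument combines the two lemmata.

\begin{lemma}\label{profile}
For every compact $\mathcal K\subset\mathcal G$ there is $c>0$ such that a profile exists whenever $\big(\frac1{\sqrt n},\frac1{\chi\sqrt n}\big)\in\mathcal K$ and $0<\mu\le c\chi\sqrt n$.
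\end{lemma}

\begin{proof}
Otherwise there are parameters without a profile for which $(\alpha_i,\gamma_i)\to(\alpha,\gamma)\in\mathcal G$ and $\beta_i\to0$. Take $\eps_0$ from Lemma \ref{liou}. Fix $0<\eps\le\min\{\frac{\eps_0}4,\frac1{10}\}$ with $\eps\gamma_i\le\frac16$ for all $i$. Lemma \ref{shoot} with $\rho=\eps\gamma_i$ gives solutions on $z$-intervals $[-\sqrt{n_i},Z_i]$, with $Z_i>0$, such that
\[
\hat a_i+\max_{z\le0}\hat U_i=\eps,\qquad z\vartheta_i\ge-2\eps\ \text{ for }z\ge0,\qquad\hat U_i(Z_i)\ge\frac1{\gamma_i\mu_i}\to\infty .
\]
For the middle inequality we used $r(r-r_0)\ge\sqrt n\,z$.

\emph{Step 1: the region $z\le0$.} We drop the index $i$ and put $\eps'=\max_{z\le0}\hat U$. At $r=0$ we have $\vartheta=\alpha(\hat a-\hat U)$. Since $\ell\ge1$ on $[-1,0]$,
\[
\frac{|z|}{1+|z|}+\frac\ell{2(1+|z|)^2}\ge\frac12\qquad\text{for }-\sqrt n\le z\le0 .
\]
Using $3\gamma\eps\le\frac12$, comparison in the last equation of \eqref{S} therefore gives
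\[
-\frac{3\eps'}{1-z}\le\vartheta\le\frac{3\eps}{1-z}.
\]
At $r=0$ we also have $M=\hat U(1-\alpha^2\beta\hat U)$, so $k\in(0,3)$ there for large $i$. While $k\in[0,3]$ we have $y<\frac52$ and $|\vartheta y|\le\frac34$. Hence $k_z>0$ at $k=0$ and $k_z<0$ at $k=3$. So $k$ stays in $[0,3]$ and $M$ stays positive. By \eqref{Uz}, $\hat U$ is increasing, whence $\eps'=\hat U|_{z=0}$.

Along a subsequence, $\hat a_i$ and the values of $(M_i,k_i,\vartheta_i)$ at $z=0$ converge. The limit satisfies (a). It also satisfies (b): if $M(0)=0$, then $\eps_i'\to0$, so $\hat a=\eps$ and $\vartheta(0)\ge0$.

\emph{Step 2: the region $z\ge0$.} Let $[0,Z^*)$ be the maximal interval of the solution of \eqref{S} with $\beta=0$ and the limiting data. On it, the approximating solutions converge locally uniformly. Since $\hat U_i(Z_i)\to\infty$, we have $\liminf Z_i\ge Z^*$. So the limit satisfies $M\ge0$, $y\ge0$ and $z\vartheta\ge-1$. Moreover $\vartheta_i\ge-C$ on $[0,Z_i]$.

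Suppose $Z^*<\infty$. For $z\le\min\{Z_i,Z^*+2\}$, and as long as $\beta_iM_iy_i^3\le1$, the first two equations of \eqref{S} bound $k_i$ and $M_i$ from above, uniformly in $i$. Since $\beta_i\to0$, these bounds hold on the whole interval for large $i$. In particular $Z_i>Z^*+2$.

Where $k_i\le0$ we have $\ell\,\partial_zk_i\le-k_i^2+C$. As $k_i$ is finite up to $Z^*+2$, it is uniformly bounded below on $[0,Z^*+1]$. If $\gamma>0$, the Riccati term in the third equation bounds $\vartheta_i$ from above in the same way. If $\gamma=0$, the limiting equation for $\vartheta$ is linear. In both cases the limit is bounded on $[0,Z^*)$, contrary to maximality.

Hence $Z^*=\infty$ and the limit is admissible. This contradicts Lemma \ref{liou}.
\end{proof}

We will also need to know that a profile decays.

\begin{lemma}\label{decay}
Every profile satisfies $U+|a+\frac r2Q|=O(1/r)$ as $r\to\infty$.
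\end{lemma}

\begin{proof}
A bounded solution of $\phi'=(\frac r2+O(\frac1r))\phi+O(r^{-j})$ is $O(r^{-j-1})$, and an unbounded one tends to $\pm\infty$. Since $U$ and $H$ are bounded, \eqref{U} thus gives $U'=O(1/r)$. The bounded function $h=H+a-U$ satisfies
\[
h'=\Big(\frac r2+2Q\Big)\Big(h-\frac{n-1}rQ\Big)+\frac Q2-U',
\]
so $h=O(r^{-2})$. The right-hand side of \eqref{U} equals $U(1+\mu U-\chi h)$ and is therefore at least $\frac34U$ for large $r$. Comparison with $C/r+\delta r$ and $\delta\searrow0$ give $U\le C/r$. Finally, $a+\frac r2Q=h-Q^2+U$.
\end{proof}

\section{Blow-up in bounded domains}\label{sec:bu}

Fix a profile and let $Z_*=(u_*,w_*)$ be as in \eqref{ss}. It is smooth by elliptic regularity. By Lemma \ref{decay},
\begin{equation}\label{Zstar}
|t|\,u_*+|t|^{1/2}|\nabla w_*|+|t|\,|\partial_tw_*|\le\frac C{1+|x|/\sqrt{|t|}} .
\end{equation}
On compact subsets of $\R^n\setminus\{0\}$, for $t\in[-1,0)$, it follows that
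\begin{equation}\label{away}
u_*\le C|t|^{-1/2},\qquad|w_*|+|\nabla w_*|\le C .
\end{equation}
For $Z=(u,w)$ and $\Phi=(\phi,\psi)$ let
\begin{align*}
P\Phi&=(\phi_t-\Delta\phi,\ \psi_t-\Delta\psi-\phi),\\
\mathcal B(Z,\Phi)&=\big(\chi\nabla\cdot(\phi\nabla w+u\nabla\psi)-2\mu u\phi,\ -2\nabla w\cdot\nabla\psi\big).
\end{align*}
Then \eqref{sysw} with $f(u)=\kappa u-\mu u^2$ reads $PZ=\frac12\mathcal B(Z,Z)+(\kappa u,0)$, while $PZ_*=\frac12\mathcal B(Z_*,Z_*)$.

We work with mild solutions on $[-T,0)$, $T\le1$, and with sources $F=(\nabla\cdot F_1+F_2,F_3)$ given by continuous functions $F_1,F_2,F_3$. For $\delta\in(0,\frac12)$ put
\begin{align*}
\|\Phi\|&=\sup_t\big(|t|^{1-\delta}\|\phi\|_\infty+|t|^{\frac12-\delta}\|\nabla\psi\|_\infty+T^{-\delta}\|\psi\|_\infty\big),\\
\|F\|_*&=\sup_t\big(|t|^{\frac32-\delta}\|F_1\|_\infty+|t|^{2-\delta}\|F_2\|_\infty+|t|^{1-\delta}\|F_3\|_\infty\big).
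\end{align*}
For the Neumann heat semigroup and $t\le1$, the operators $\nabla e^{t\Delta}$ and $e^{t\Delta}\nabla\cdot$ have norm $O(t^{-1/2})$ on $L^\infty(\Omega)$. Hence the Neumann solution of $P\Phi=F$, $\Phi(-T)=0$, satisfies
\begin{equation}\label{outerlin}
\|\Phi\|\le C\|F\|_*
\end{equation}
with $C$ independent of $T$. The same estimate holds for the linearization at $Z_*$ once finitely many parameters in the initial data are adjusted.

\begin{lemma}\label{linear}
There are $\delta\in(0,\frac12)$ and $C,L>0$ such that for all $T\in(0,1]$ the following holds. To each source $F$ on $\R^n\times[-T,0)$ with bounded spatial support and $\|F\|_*<\infty$ one can assign, linearly, a solution of
\[
P\Phi=\mathcal B(Z_*,\Phi)+F
\]
with $\|\Phi\|\le C\|F\|_*$ and $\Phi(\cdot,-T)\in C_c^\infty(B_{L\sqrt T})^2$.
\end{lemma}

The proof is given in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:bu}]
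Lemma \ref{profile}, applied to a single point, provides a profile for all small $\mu$. Applied to $\mathcal K=[0,7^{-1/2}]\times[0,1]$, it provides the constant $c_*$.

Let $x_0=0$. Choose $\zeta,\zeta_1\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ near $0$ and $\zeta_1=1$ on the support of $\zeta$. We look for a solution
\[
Z=\zeta Z_*+\Phi,\qquad\Phi=(\phi,\psi)=\zeta_1\Phi^{\rm in}+\Phi^{\rm out}.
\]
Given $\Phi^{\rm out}$ on $\overline\Omega\times[-T,0)$, let $\Phi^{\rm in}$ be the solution from Lemma \ref{linear} with $F=\mathcal B(\zeta Z_*,\Phi^{\rm out})$. It depends linearly on $\Phi^{\rm out}$, and \eqref{Zstar} gives $\|\Phi^{\rm in}\|+\|\Phi\|\le C\|\Phi^{\rm out}\|$. Then $Z$ solves \eqref{sysw} provided that $\Phi^{\rm out}$ solves the Neumann problem
\begin{equation}\label{outer}
P\Phi^{\rm out}=\mathcal R\Phi^{\rm in}+\tfrac12\mathcal B(\Phi,\Phi)+(\kappa\phi,0)+E,\qquad\Phi^{\rm out}(-T)=0,
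\end{equation}
where
\begin{align*}
\mathcal R\Phi^{\rm in}&=\mathcal B(\zeta Z_*,\zeta_1\Phi^{\rm in})-\zeta_1\mathcal B(Z_*,\Phi^{\rm in})-[P,\zeta_1]\Phi^{\rm in},\\
E&=\tfrac12\mathcal B(\zeta Z_*,\zeta Z_*)-\tfrac12\zeta\mathcal B(Z_*,Z_*)-[P,\zeta]Z_*+(\kappa\zeta u_*,0).
\end{align*}

Apart from $\kappa\zeta u_*$, these two expressions vanish near $x=0$. Move the cut-offs inside the divergences and use \eqref{away}. The three components of $E$ are then $O(|t|^{-1/2})$, $O(|t|^{-1})$ and $O(1)$. Those of $\mathcal R\Phi^{\rm in}$ are bounded by $C\|\Phi^{\rm in}\|$ times $|t|^{\delta-1}$, $|t|^{\delta-1}$ and $|t|^{\delta-1/2}$. Hence
\[
\|E\|_*\le CT^{1-\delta},\qquad\|\mathcal R\Phi^{\rm in}\|_*\le CT^{1/2}\|\Phi^{\rm in}\| .
\]
Directly from the definitions,
\[
\|\mathcal B(\Phi,\tilde\Phi)\|_*\le CT^\delta\|\Phi\|\,\|\tilde\Phi\|,\qquad\|(\kappa\phi,0)\|_*\le\kappa T\|\Phi\| .
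\]
By \eqref{outerlin} and Banach's fixed point theorem, \eqref{outer} has a solution with $\|\Phi^{\rm out}\|\le1$ for all small $T$.

The initial value $(u_0,w_0)=Z(\cdot,-T)$ belongs to $C_c^\infty(\Omega)^2$. Outside $B_{L\sqrt T}$ we have $u_0=\zeta u_*(\cdot,-T)\ge0$. Inside this ball, $u_0\ge T^{-1}(\min_{[0,L]}U-CT^\delta)>0$ for small $T$. Thus $u_0$ and $v_0=e^{-w_0}$ satisfy \eqref{init}.

Mild solutions of \eqref{sysw} with $u$ and $\nabla w$ locally bounded in time are unique, by Gronwall's lemma. After a time shift by $T$, $Z$ therefore coincides with $(u,-\log v)$ from Lemma \ref{loc} as long as both exist. That lemma gives $\Tmax\ge T$. Finally,
\[
(T-t)\,u(0,t)=U(0)+O\big((T-t)^\delta\big)
\]
with $U(0)>0$, so $\Tmax=T$.
\end{proof}

\appendix
\section{Proof of the linear estimate (Lemma \ref{linear})}\label{app}

The scaling $(\phi,\psi)\mapsto(T\phi,\psi)(\sqrt T\,x,Tt)$ leaves the linearized operator invariant and multiplies both norms by $T^\delta$. So we may take $T=1$.

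Let $X$ be the Banach space of pairs $(\phi,\psi)\in C^0(\R^n)\times C^1(\R^n)$ for which $\phi$ and $\nabla\psi$ vanish at infinity. Here $\psi$ is taken modulo constants, and the norm is $\|\phi\|_\infty+\|\nabla\psi\|_\infty$. Test functions are dense in $X$. The linear equation is well posed in $X$ on compact subintervals of $[-1,0)$. For a solution put
\[
\Phi_j=(e^{-j}\phi,\psi)\big(e^{-j/2}\,\cdot\,,-e^{-j}\big),\qquad j\ge0 .
\]
By self-similarity, $\Phi_{j+1}=S\Phi_j+f_j$ with a fixed bounded operator $S$ on $X$. The $f_j$ are linear in $F$ and satisfy $\|f_j\|_X\le Ce^{-\delta j}\|F\|_*$.

Let $S_0$ be the corresponding operator for $P\Phi=0$. The heat semigroup estimates give $\|S_0^j\|\le Ce^{-j/2}$. The difference $(S-S_0)\Phi_0$ is a rescaled Duhamel integral over $[-1,-1/e]$ of the source $\mathcal B(Z_*,\Phi)$. By \eqref{Zstar}, the components of this source are bounded by $C\|\Phi_0\|_X/(1+|x|)$. For $\|\Phi_0\|_X\le1$, the resulting $\phi$ and $\nabla\psi$ are therefore uniformly H\"older continuous and decay uniformly. By the Arzel\`a--Ascoli theorem, $S-S_0$ is compact.

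Consequently, the spectrum of $S$ in $\{|\lambda|>e^{-1/2}\}$ consists of isolated eigenvalues of finite multiplicity. Choose $\delta\in(0,\frac12)$ so that none has modulus $e^{-\delta}$. Let $\Pi$ be the finite-rank spectral projection for $\{|\lambda|>e^{-\delta}\}$. With inverses taken on $\Pi X$, there are $\delta'<\delta<\delta''$ such that
\[
\|S^{-j}\Pi\|\le Ce^{\delta'j},\qquad\|S^j(1-\Pi)\|\le Ce^{-\delta''j}.
\]
By density there is a finite-dimensional space $Y$ of test functions, supported in some $B_L$, which $\Pi$ maps bijectively onto $\Pi X$. Define $\Phi_0\in Y$ by
\[
\Pi\Phi_0=-\sum_{i\ge0}S^{-i-1}\Pi f_i .
\]
Then
\[
\Phi_j=S^j(1-\Pi)\Phi_0+\sum_{i<j}S^{j-i-1}(1-\Pi)f_i-\sum_{i\ge j}S^{j-i-1}\Pi f_i,
\]
so $\|\Phi_j\|_X\le Ce^{-\delta j}\|F\|_*$. Well-posedness on each rescaled time step gives the required bounds for $\phi$ and $\nabla\psi$ at all times. These imply $|\psi_t-\Delta\psi|\le C|t|^{\delta-1}\|F\|_*$, which bounds $\psi$. \qed

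{\footnotesize
\begin{thebibliography}{99}
\bibitem{AKL} J.~Ahn, K.~Kang, J.~Lee. Global existence in planar chemotaxis--Navier--Stokes systems with signal consumption. arXiv:2612.19571.
\bibitem{Ar} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.
\bibitem{CPM} C.~Cort\'azar, M.~del Pino, M.~Musso. Green's function and infinite-time bubbling in the critical nonlinear heat equation. \emph{J. Eur. Math. Soc.} 22 (2020), 283--344.
\bibitem{CIL} M.~G. Crandall, H.~Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{GS} P.~Gyrya, L.~Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque} 336 (2011).
\bibitem{Ham} R.~S. Hamilton. A matrix Harnack estimate for the heat equation. \emph{Comm. Anal. Geom.} 1 (1993), 113--126.
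\bibitem{Jin} C.~Jin. Classification of self-similar singular solutions with large mass for Keller--Segel model with signal consumption. arXiv:2603.19663.
\bibitem{KS} E.~F. Keller, L.~A. Segel. Traveling bands of chemotactic bacteria: a theoretical analysis. \emph{J. Theor. Biol.} 30 (1971), 235--248.
\bibitem{LL} E.~Lankeit, J.~Lankeit. Classical solutions to a logistic chemotaxis model with singular sensitivity and signal absorption. \emph{Nonlinear Anal. Real World Appl.} 46 (2019), 421--445. Numbering as in arXiv:1803.04006.
\bibitem{LL2} E.~Lankeit, J.~Lankeit. On the global generalized solvability of a chemotaxis model with signal absorption and logistic growth terms. \emph{Nonlinearity} 32 (2019), 1569--1596.
\bibitem{LY} P.~Li, S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156 (1986), 153--201.
\bibitem{Lieb} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
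\bibitem{Na} J.~Na. Finite-time blow-up to hyperbolic Keller--Segel system of consumption type with logarithmic sensitivity. arXiv:2212.03758.
\bibitem{PWY} P.~Y.~H. Pang, Y.~Wang, J.~Yin. Asymptotic profile of a two-dimensional chemotaxis--Navier--Stokes system with singular sensitivity and logistic source. \emph{Math. Models Methods Appl. Sci.} 31 (2021), 577--618.
\bibitem{RZ} M.~Rascle, C.~Ziti. Finite time blow-up in some models of chemotaxis. \emph{J. Math. Biol.} 33 (1995), 388--414.
\bibitem{SWY} F.~Shi, W.~Wang, G.~Yang. Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
\bibitem{Wang} W.~Wang. The logistic chemotaxis system with singular sensitivity and signal absorption in dimension two. \emph{Nonlinear Anal. Real World Appl.} 50 (2019), 532--561.
\bibitem{Waz} T.~Wa\.zewski. Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires. \emph{Ann. Soc. Polon. Math.} 20 (1947), 279--313.
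\bibitem{W11} M.~Winkler. Global solutions in a fully parabolic chemotaxis system with singular sensitivity. \emph{Math. Methods Appl. Sci.} 34 (2011), 176--190.
\bibitem{W16} M.~Winkler. The two-dimensional Keller--Segel system with singular sensitivity and signal absorption: global large-data solutions and their relaxation properties. \emph{Math. Models Methods Appl. Sci.} 26 (2016), 987--1024.
\bibitem{W18} M.~Winkler. Renormalized radial large-data solutions to the higher-dimensional Keller--Segel system with singular sensitivity and signal absorption. \emph{J. Differential Equations} 264 (2018), 2310--2350.
\bibitem{ZZ} X.~Zhao, S.~Zheng. Global existence and asymptotic behavior to a chemotaxis--consumption system with singular sensitivity and logistic source. \emph{Nonlinear Anal. Real World Appl.} 42 (2018), 120--139.
\end{thebibliography}
}
\end{document}
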